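\documentclass[a4paper]{amsart}

\title{Alternating trees and the positivity of kappa classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
A cohomology class on the moduli space of stable pointed rational curves can
have non-negative degree on all boundary strata without being an effective sum
of strata. We prove that this never happens, in any codimension, for
polynomials in the kappa classes and at most four psi classes. For kappa
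classes we give an explicit expansion indexed by alternating trees. It follows
that the coefficients of the tensor product of rank one cohomological field
theories, and the structure constants of the kappa rings of curves of compact
type, count such trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mb_{0,n}$ be the moduli space of stable rational curves with $n$ marked
points. Its cohomology is spanned by the classes of the closed \emph{boundary
strata}, among which we count $\Mb_{0,n}$ itself (Keel \cite{Ke}). Say that a
class is \emph{F-nef} if it has non-negative degree on every stratum, and
\emph{boundary effective} if it is a non-negative combination of strata. Fulton
asked whether all effective cycles are boundary effective (see \cite{KMc}); Keel
and Vermeire showed that they are not (\cite{V}). The following weaker question
was raised for divisors by Gibney, Keel and Morrison (\cite{GKM}), and makes
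sense in every codimension:

\medskip
\noindent\textbf{Positivity problem.} Which F-nef classes are boundary
effective? Dually, which F-nef classes have non-negative intersection with all
the others?
\medskip

All F-nef divisors are boundary effective if $n\leq 7$ (Farkas--Gibney
\cite{FG}, Larsen \cite{La}), but Pixton found a counterexample for $n=12$
(\cite{Pi}). Some restriction on the class is therefore necessary.

We solve the problem for the \emph{kappa ring}, generated by the classes
$\kappa_1,\kappa_2,\ldots$, and for a larger family of classes. Monomials in the
$\psi$ and $\kappa$ classes are known to be boundary effective
(Arbarello--Cornalba \cite{AC}; see Gillespie--Griffin--Levinson \cite{GGL} for
explicit formulas). The F-nef cone is larger than the cone they span: it
contains for instance $\kappa_1^2-5\kappa_2$. Our answer is the following:

\begin{theorem}\label{th:intro1}
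Let $\gamma\in H^*(\Mb_{0,n})$ be a polynomial in the $\kappa$ classes and at
most four of the $\psi$ classes. If $\gamma$ is F-nef, then it is boundary
effective.
\end{theorem}

With at most one $\psi$ class, the expansion has a closed form. A tree on
$\{1,\ldots,n-1\}$ is \emph{alternating} if each vertex is either smaller than
all its neighbors (\emph{low}) or larger than all of them (\emph{high}). In
\S\ref{ss:two strata} we attach to such a tree $T$ two strata $S^-(T)$ and
$S^+(T)$ of complementary dimensions.

\begin{theorem}\label{th:intro2}
For any polynomial $\gamma$ in $\psi_1,\kappa_1,\kappa_2,\ldots$ one has in
$H^*(\Mb_{0,n})$:
$$
\gamma=\sum_{T}\left(\int_{S^-(T)}\gamma\right)[S^+(T)],
$$
where $T$ runs over the alternating trees on $\{1,\ldots,n-1\}$.
\end{theorem}

The kappa ring governs the tensor product of cohomological field theories of
rank one. Such a theory is given by its correlators $a_1=1,a_2,a_3,\ldots$, and
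those of a tensor product are universal polynomials in those of the factors.
Kontsevich and Manin computed the first ones, whose coefficients are positive
integers (\cite{KM}). In general they can be obtained by inverting an
intersection matrix (Kaufmann \cite{Ka}), or by a Laplace transform and
inversions of power series (Kaufmann--Manin--Zagier \cite{KMZ}). Both methods
involve cancellations. To our knowledge, neither the positivity of all the
coefficients nor a combinatorial interpretation has been established. We get
both:

\begin{theorem}\label{th:intro3}
The tensor product of the rank one theories with correlators $(a_d)$ and $(b_d)$
has correlators:
$$
c_d=\sum_{T}\ \prod_{v\ \mathrm{low}}a_{\deg v}\prod_{v\ \mathrm{high}}b_{\deg v},
$$
where $T$ runs over the alternating trees on $\{1,\ldots,d+1\}$.
\end{theorem}

In the last sections we deduce a positive product rule for the kappa rings of
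curves of compact type, whose additive structure was determined by Pandharipande
\cite{Pa}, and we give the first multiplication tables. We do not prove that
F-nef kappa classes of codimension at least two have non-negative degree on
\emph{all} subvarieties, and we make no claim about the F-conjecture for
arbitrary divisors.

\section{Alternating trees}

\subsection{Definitions} (\cite{Po})

Let $V$ be a finite, non-empty, totally ordered set. We write $\cA(V)$ for the
set of alternating trees with vertex set $V$. By convention, the vertex of the
one-point tree is low. These are the \emph{intransitive trees} of Postnikov; for
$|V|=2,\ldots,6$ there are $1,2,7,36,246$ of them. Every edge joins a low vertex
to a high one, so the degrees of the low vertices form a partition of $|V|-1$,
the \emph{low type} of the tree. The \emph{high type} is defined similarly.

\subsection{Removing the largest vertex}

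\begin{lemma}\label{lem:trees}
Suppose $|V|\geq 2$ and set $k:=\max V$. Removing the vertex $k$ gives a
bijection between $\cA(V)$ and the data consisting of a set partition $\pi$ of
$V\setminus\{k\}$ and, for each block $B\in\pi$, a tree $T_B\in\cA(B)$ with a
distinguished low vertex $v_B$.
\end{lemma}

\begin{proof}
Let the $T_B$ be the connected components of $T\setminus\{k\}$ and $v_B$ the
neighbor of $k$ in $T_B$. The vertex $k$ is high, so the $v_B$ are low, and the
other high vertices keep all their neighbors. Hence each vertex has the same
nature in $T_B$ as in $T$. Conversely, joining $k$ to one low vertex of each
$T_B$ produces an alternating tree.
\end{proof}

\section{Moduli spaces of stable rational curves}

\subsection{Gluing maps} (\cite{Ke})

Cohomology is taken with rational coefficients, unless otherwise stated. For a
finite set $V$ with $|V|\geq 2$, put $M_V:=\Mb_{0,V\sqcup\{\infty\}}$. For
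$|V|=1$ we let $M_V$ be a point, so that pushing forward to it means
integrating. We identify $\Mb_{0,n}$ with $M_{\{1,\ldots,n-1\}}$. For $B\subset
V$ with $2\leq|B|<|V|$, the divisor $D_B$ parameterizes curves with a node
separating $B$ from the other marked points.

Given $k\in V$ and a set partition $\pi$ of $V\setminus\{k\}$, there is a closed
embedding:
$$
\xi_\pi:M_{\pi\sqcup\{k\}}\times\prod_{B\in\pi}M_B\longrightarrow M_V .
$$
It glues the point $\infty$ of the curve in $M_B$ to the point labeled $B$ of
the first curve if $|B|\geq 2$, and renames this point $i$ if $B=\{i\}$. We call
the first factor the \emph{spine}.

\subsection{Psi and kappa classes} (\cite{AC})

Let $\psi_i$ be the cotangent class at the point $i$, and write
$\psi^m:=\prod_i\psi_i^{m_i}$. Let $q:M_{V\sqcup\{*\}}\rightarrow M_V$ be the map
forgetting a point and put $\kappa_j:=q_*(\psi_*^{j+1})$. On a stratum, $\psi_i$
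restricts to the class $\psi_i$ of the factor carrying $i$, and $\kappa_j$ to the
sum of the classes $\kappa_j$ of the factors. We shall use three standard
formulas on $M_V$, $|V|\geq2$. First, for distinct $i,k\in V$:
\begin{equation}\label{eq:psi}
\psi_i=\sum_{\substack{i\in B\subset V\setminus\{k\}\\ |B|\geq 2}}D_B .
\end{equation}
Second, the \emph{string equation}: for $m\in\IN^V$, with $e_j$ the standard
basis,
\begin{equation}\label{eq:string}
q_*(\psi^m)=\sum_{j\in V,\ m_j>0}\psi^{m-e_j}.
\end{equation}
Third, if $p:M_{V\sqcup X}\rightarrow M_V$ forgets a finite set $X$, then for
positive integers $l_x$:
\begin{equation}\label{eq:kappa}
p_*\Big(\prod_{i\in V}\psi_i^{m_i}\prod_{x\in X}\psi_x^{l_x+1}\Big)
=\prod_{i\in V}\psi_i^{m_i}\sum_{\sigma\in\mathfrak{S}_X}\
\prod_{C\text{ cycle of }\sigma}\kappa_{\sum_{x\in C}l_x}.
\end{equation}
This last formula is triangular with respect to the number of $\kappa$ factors.
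So, for $Z\subset V$, any polynomial in the $\kappa_j$ and the $\psi_i$, $i\in
Z$, is a linear combination of classes $p_*(\psi^m)$ with $m\in\IN^{Z\sqcup X}$,
for various sets $X$.

\subsection{Profiles}\label{ss:profiles}

Fix $Z\subset V$. A \emph{profile} of $(V,Z)$ is a finite non-empty family
$P=(r_j,Z_j)_{j\in J}$, where the $Z_j$ are disjoint, possibly empty, sets with
union $Z$ and the $r_j$ are integers such that:
$$
r_j>|Z_j|,\qquad \sum_{j\in J}(r_j-2)=|V|-1,\qquad r_j\geq 3 .
$$
When $|V|=1$ we take instead as the only profile the single pair $(2,Z)$. A
stratum of $M_V$ has a profile: $J$ is the set of components of its general
curve, $r_j$ is the number of special points on the component $j$, and $Z_j$ is
the set of points of $Z$ lying on it.

Let $X$ be a finite set, non-empty if $|V|=1$. For $m\in\IN^{Z\sqcup X}$ define:
$$
\langle m\rangle_P:=\sum_{f:X\rightarrow J}\ \prod_{j\in J}\
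\int_{\Mb_{0,r_j+|f^{-1}(j)|}}\ \prod_{i\in Z_j\sqcup f^{-1}(j)}\psi_i^{m_i},
$$
the classes $\psi_i$ in each integral being placed at distinct marked points. The
pull-back by $p$ of a stratum $S$ is the sum of the strata obtained by
distributing $X$ on the components. Thus, if $S$ has profile $P$, the projection
formula gives:
\begin{equation}\label{eq:degree}
\int_S p_*(\psi^m)=\langle m\rangle_P .
\end{equation}
Denote by $P+j$ the family obtained by raising $r_j$ by one. If $(m,0)$ is the
extension of $m$ by zero to $Z\sqcup X\sqcup\{*\}$, then sorting the maps $f$
according to $f(*)$ gives:
\begin{equation}\label{eq:star}
\langle (m,0)\rangle_P=\sum_{j\in J}\langle m\rangle_{P+j}.
\end{equation}

\begin{lemma}\label{lem:realize}
If $|V|\geq 2$, every profile of $(V,Z)$ is the profile of a stratum of $M_V$.
\end{lemma}

\begin{proof}
This is clear if $|J|=1$. Otherwise, since $r_j-|Z_j|\geq 1$ and
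$$
\sum_{j\in J}(r_j-|Z_j|)=2|J|+|V|-1-|Z|\geq 2|J|-1,
$$
we can find integers $1\leq d_j\leq r_j-|Z_j|$ with sum $2|J|-2$. There is a tree
on $J$ with degrees $d_j$; take it as dual graph and put $Z_j$ on the component
$j$. There remain $\sum_j(r_j-|Z_j|-d_j)=|V|+1-|Z|$ special points to be chosen,
which is the number of remaining marked points.
\end{proof}

\subsection{The two strata of an alternating tree}\label{ss:two strata}

Let $V$ be totally ordered and $T\in\cA(V)$. If $|V|=1$, let $S^+(T)$ be the
point $M_V$. Otherwise, with the notation of lemma \ref{lem:trees}, define by
induction:
$$
S^+(T):=\xi_\pi\Big(M_{\pi\sqcup\{k\}}\times\prod_{B\in\pi}S^+(T_B)\Big).
$$
For $|V|\geq2$, the components of the general curve of $S^+(T)$ are indexed by
the high vertices of $T$. The component indexed by $v$ has $\deg v+2$ special
points, one of which is the marked point $v$.

Let $S^-(T)$ be the stratum given by the same construction for the opposite order
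on $V$. Its components have the same description, with the low vertices in place
of the high ones.

\section{The boundary expansion}

We look for formulas of the following kind. An \emph{expansion} of $(V,Z)$ is a
finite family $\cE$ of pairs $(P,S)$, with $P$ a profile of $(V,Z)$ and $S$ a
stratum of $M_V$, such that:
$$
p_*(\psi^m)=\sum_{(P,S)\in\cE}\langle m\rangle_P\,[S]
$$
for every finite set $X$ (non-empty if $|V|=1$) and every $m\in\IN^{Z\sqcup X}$.
Repetitions are allowed in $\cE$, but there are no signs. If $|V|=1$, the single
pair formed by the profile $(2,Z)$ and the point $M_V$ is an expansion.

\begin{proposition}\label{prop:rec}
Let $|V|\geq 2$ and $k\in V\setminus Z$. Suppose given an expansion $\cE_B$ of
$(B,Z\cap B)$ for every non-empty $B\subset V\setminus\{k\}$. Choose in all
possible ways a set partition $\pi$ of $V\setminus\{k\}$ and, for each
$B\in\pi$, a pair $(P_B,S_B)\in\cE_B$ and an index $j_B$ of $P_B$. Then the
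pairs:
$$
P=\bigsqcup_{B\in\pi}(P_B+j_B),\qquad
S=\xi_\pi\Big(M_{\pi\sqcup\{k\}}\times\prod_{B\in\pi}S_B\Big)
$$
form an expansion of $(V,Z)$.
\end{proposition}

\begin{proof}
We first move a monomial in the $\psi$ classes away from the spine. The next
lemma is a version for cohomology classes of the constitutive relations of
Dijkgraaf--Witten \cite{DW}.

\begin{lemma}\label{lem:spine}
Let $I$ be a non-empty finite set and $m\in\IN^I$. For a non-empty $B\subset I$
put $u_B(m):=q_*(\psi^{m|_B})\in H^*(M_B)$, where
$q:M_{B\sqcup\{*\}}\rightarrow M_B$. Then one has on $M_{I\sqcup\{k\}}$:
$$
\psi^m=\sum_{\pi}\xi_{\pi*}\Big(1\otimes\bigotimes_{B\in\pi}u_B(m)\Big),
$$
where $\pi$ runs over the set partitions of $I$.
\end{lemma}

\begin{proof}[Proof of the lemma]
Call $E(m)$ the right hand side. Since $M_{\{i,*\}}$ is a point, $u_{\{i\}}(m)$
is $1$ if $m_i=0$ and $0$ otherwise. This settles the case $|I|=1$. It also
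settles the case $m=0$, because $u_B(0)=0$ for $|B|\geq 2$. We argue by
induction on $|I|$; it is enough to prove that $E(m+e_i)=\psi_iE(m)$ for all $m$
and $i\in I$.

If $i\in B$ and $|B|\geq 2$, formula (\ref{eq:string}) gives:
$$
u_B(m+e_i)=\begin{cases}
\psi_i\,u_B(m)&\text{if }m_i>0,\\
\psi_i\,u_B(m)+\psi^{m|_B}&\text{if }m_i=0.
\end{cases}
$$
The partitions having $\{i\}$ as a block never contribute to $E(m+e_i)$, and they
contribute to $E(m)$ only if $m_i=0$. So there is nothing more to prove if
$m_i>0$. If $m_i=0$, we are left with the identity:
\begin{equation}\label{eq:left}
\sum_{\pi'\ni\{i\}}\xi_{\pi'*}\Big(\psi_i\otimes\bigotimes_{C\in\pi'}u_C(m)\Big)
=\sum_{\substack{\pi\\ |B|\geq 2}}\xi_{\pi*}\Big(1\otimes\psi^{m|_B}\otimes
\bigotimes_{C\in\pi\setminus\{B\}}u_C(m)\Big),
\end{equation}
where $B$ denotes the block of $\pi$ containing $i$.

On the left, expand the class $\psi_i$ of the spine by formula (\ref{eq:psi}).
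The divisors that occur are indexed by the non-empty subsets
$\rho\subset\pi'\setminus\{\{i\}\}$: the points labeled by $\rho$ move to a new
component together with $i$. Let $B$ be the union of $\{i\}$ and of the blocks in
$\rho$, and let $\pi$ be obtained from $\pi'$ by merging these blocks into $B$.
The pairs $(\pi',\rho)$ correspond bijectively to the pairs $(\pi,\rho)$, where
$|B|\geq 2$ and $\rho$ is a set partition of $B\setminus\{i\}$. For fixed $\pi$,
the class that we obtain on the factor $M_B$ is:
$$
\sum_{\rho}\xi_{\rho*}\Big(1\otimes\bigotimes_{C\in\rho}u_C(m)\Big).
$$
By the induction hypothesis for the set $B\setminus\{i\}$, with $i$ in the role
of $k$, this class is $\psi^{m|_B}$. This proves (\ref{eq:left}).
\end{proof}

Now take $m\in\IN^{Z\sqcup X}$, extended by zero to $I:=(V\setminus\{k\})\sqcup
X$. Apply the lemma and push forward by $p:M_{V\sqcup X}\rightarrow M_V$. Let
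$\tilde\pi$ be a set partition of $I$ and $\pi$ its trace on $V\setminus\{k\}$.
The map $p\circ\xi_{\tilde\pi}$ is the composition of $\xi_\pi$ with a product of
forgetful maps and constant maps. On the spine, it forgets the points labeled by
the blocks of $\tilde\pi$ contained in $X$; the spine remains stable because
$\pi$ is not empty. If there is such a block, the class $1$ of the spine is
pushed forward to zero. The other partitions $\tilde\pi$ are given by $\pi$ and
a decomposition of $X$ into possibly empty sets $X_B$, $B\in\pi$. Therefore:
$$
p_*(\psi^m)=\sum_{\pi}\ \sum_{X=\bigsqcup X_B}\xi_{\pi*}\Big(1\otimes
\bigotimes_{B\in\pi}p_{B*}\big(\psi^{m|_{B\sqcup X_B}}\big)\Big),
$$
where $p_B:M_{B\sqcup X_B\sqcup\{*\}}\rightarrow M_B$ forgets $X_B$ and $*$. The
expansion $\cE_B$ and formula (\ref{eq:star}) give:
$$
p_{B*}\big(\psi^{m|_{B\sqcup X_B}}\big)=\sum_{(P_B,S_B)\in\cE_B}\ \sum_{j_B}
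\big\langle m|_{(Z\cap B)\sqcup X_B}\big\rangle_{P_B+j_B}\,[S_B].
$$
Multiplying these coefficients over $B\in\pi$ and summing over the decompositions
of $X$, we find exactly $\langle m\rangle_P$.

Finally, $P$ is a profile of $(V,Z)$. Indeed, the inequalities $r_j>|Z_j|$ are
preserved, each pair with $r_j=2$ has been raised, and the family $P_B+j_B$
contributes $|B|$ to the sum of the $r_j-2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:intro2}]
Let $V$ be totally ordered and let $Z$ be either empty or $\{\min V\}$. For
$T\in\cA(V)$ set:
$$
P(T):=\big(\deg v+2,\ Z\cap\{v\}\big)_{v\ \mathrm{low}}.
$$
We claim that the pairs $(P(T),S^+(T))$, $T\in\cA(V)$, form an expansion of
$(V,Z)$. This holds for $|V|=1$. For $|V|\geq 2$, apply proposition
\ref{prop:rec} with $k=\max V$, using the claim for the subsets $B$. The choices
to be made are a set partition $\pi$, trees $T_B\in\cA(B)$ and low vertices
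$v_B$. By lemma \ref{lem:trees} they amount to a tree $T\in\cA(V)$. Joining $k$
to $v_B$ raises the degree of $v_B$ by one, so the resulting profile is $P(T)$.
The resulting stratum is $S^+(T)$ by definition.

For $|V|\geq2$ the stratum $S^-(T)$ has profile $P(T)$. By formula
(\ref{eq:degree}), the claim is then the statement of the theorem for
$\gamma=p_*(\psi^m)$. The general case follows by linearity from formula
(\ref{eq:kappa}).
\end{proof}

\begin{remark}
For $\gamma=\kappa_1$, the trees that contribute have two high vertices, and we
recover the formula
$\kappa_1=\sum_{B\subset\{1,\ldots,n-2\},\,|B|\geq2}(|B|-1)D_B$ of \cite{AC}. For
$n=6$ and $\gamma=\frac12(\kappa_1^2-5\kappa_2)$, they are the eight paths with
high ends. Writing $F(A,B,C,D)$ for the class of a one-dimensional stratum whose
moving component divides the marked points into $A,B,C,D$, we get:
\begin{align*}
\tfrac12(\kappa_1^2-5\kappa_2)&=F(12,34,5,\infty)+F(13,24,5,\infty)+F(14,23,5,\infty)\\
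&\quad+F(12,3,4,5\infty)+F(13,2,4,5\infty)+F(23,1,4,5\infty)\\
&\quad+2F(1,2,3,45\infty).
\end{align*}
\end{remark}

\section{Several psi classes}

The recursion of proposition \ref{prop:rec} stops only when all points of $V$
carry a $\psi$ class. If there are few of them, we can conclude by hand.

\begin{theorem}\label{th:four}
Let $|V|\geq2$ and $Z\subset V$ with $|Z|\leq 4$. There is a finite family of
pairs of strata $(S'_t,S_t)$ of $M_V$ such that, for every polynomial $\gamma$ in
the $\kappa$ classes and the $\psi_i$, $i\in Z$:
$$
\gamma=\sum_t\left(\int_{S'_t}\gamma\right)[S_t].
$$
\end{theorem}

\begin{proof}
By formulas (\ref{eq:kappa}), (\ref{eq:degree}) and lemma \ref{lem:realize}, it
is enough to show that $(V,Z)$ has an expansion. We prove this by induction on
$|V|\geq1$, the case $|V|=1$ being known. If $V\neq Z$, we apply proposition
\ref{prop:rec} with any $k\in V\setminus Z$.

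If $V=Z$ and $|V|\geq2$, then $M_V$ is $\Mb_{0,3}$, $\Mb_{0,4}$ or $\Mb_{0,5}$.
The cohomology of each of these spaces has two Poincar\'e dual bases $(S'_t)$ and
$(S_t)$ made of strata. This is obvious except for $H^2(\Mb_{0,5})$, which has
dimension $5$. There, label the points by $\IZ/5\IZ$ and the boundary divisors by
pairs of points. Two distinct divisors have intersection number $1$ if their
pairs are disjoint, and $0$ otherwise. So the divisors $D_{\{t,t+1\}}$ and
$D_{\{t+2,t+4\}}$, $t\in\IZ/5\IZ$, form dual bases. The formula of the theorem
then holds for every class $\gamma$, and replacing each $S'_t$ by its profile
gives an expansion by (\ref{eq:degree}).
\end{proof}

Theorem \ref{th:intro1} follows: for $n\geq 5$ we choose the point $\infty$
outside the four given points, and for $n\leq 4$ we use the dual bases above.
Moreover:

\begin{corollary}\label{cor:product}
Let $\gamma$ be an F-nef polynomial in the $\kappa$ classes and at most four
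$\psi$ classes. Then $\gamma\cup\delta$ is F-nef for every F-nef class
$\delta\in H^*(\Mb_{0,n})$.
\end{corollary}

\begin{proof}
A stratum $S$ is a product of spaces $\Mb_{0,r}$. On each factor, consider the
ring generated by the $\kappa$ classes and those of the given $\psi$ classes that
it carries. The restriction $\gamma|_S$ lies in the tensor product of these
rings. Apply theorem \ref{th:four} to each factor, choosing for $\infty$ a node
or another point without $\psi$ class (or using the dual bases if $r\leq4$).
This writes $\gamma|_S$ as a combination of strata contained in $S$, whose
coefficients are degrees of $\gamma$ on strata. Hence
$\int_S\gamma\cup\delta\geq0$.
\end{proof}

\begin{remark}
Pixton \cite{Pi} constructs a nef divisor on $\Mb_{0,12}$ which is not
numerically an effective sum of boundary divisors. By duality of polyhedral
cones, it has negative degree on some F-nef curve class. So the hypothesis on
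$\gamma$ cannot be dropped in theorem \ref{th:intro1} or corollary
\ref{cor:product}. For the same reason, the cycle $\sum_TS^-(T)\times S^+(T)$ is
not homologous to the diagonal of $\Mb_{0,12}$, although it acts as the identity
on the kappa ring.
\end{remark}

\section{The tensor product of cohomological field theories}

\subsection{Theories of rank one} (\cite{KM,KMZ})\label{ss:rank one}

A normalized genus zero \emph{cohomological field theory of rank one} over a
$\IQ$-algebra is a sequence of symmetric classes $\alpha_n\in H^*(\Mb_{0,n})$,
with coefficients in this algebra, such that $\alpha_3=1$ and the restriction of
$\alpha_n$ to a boundary divisor $\Mb_{0,r}\times\Mb_{0,s}$ is
$\alpha_r\otimes\alpha_s$. Its \emph{correlators} are the numbers
$a_d:=\int\alpha_{d+2}$, $d\geq1$. The \emph{tensor product} of two theories is
given by the cup product of their classes.

Say that a stratum of $\Mb_{0,n}$ has \emph{type} $\lambda$ if its components
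have $\lambda_1+2,\lambda_2+2,\ldots$ special points; then $\lambda$ is a
partition of $n-2$, and every partition occurs. The degree of $\alpha_n$ on such
a stratum is $\prod_ia_{\lambda_i}$. Since the strata span the homology, a theory
is determined by its correlators.

The classes $\exp(\sum_{j\geq1}s_j\kappa_j)$ form a theory. Since
$\int_{\Mb_{0,j+3}}\kappa_j=1$, its correlator $a_{j+1}$ is the sum of $s_j$ and
of a polynomial in $s_1,\ldots,s_{j-1}$. This system is invertible, so every
theory of rank one has this form, with $s_j\in\IQ[a_2,\ldots,a_{j+1}]$.

\subsection{The product formula}

The stratum $S^-(T)$ has the low type of $T$ as its type. Theorem
\ref{th:intro2} therefore gives:
\begin{equation}\label{eq:alpha}
\alpha_n=\sum_{T\in\cA(\{1,\ldots,n-1\})}\Big(\prod_{v\ \mathrm{low}}a_{\deg v}\Big)[S^+(T)].
\end{equation}

\begin{proof}[Proof of theorem \ref{th:intro3}]
Take $n=d+2$, multiply formula (\ref{eq:alpha}) by the class of the second theory
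and integrate. The degree of this class on $S^+(T)$ is
$\prod_{v\ \mathrm{high}}b_{\deg v}$.
\end{proof}

Formula (\ref{eq:alpha}) also computes the tensor product of a theory of rank one
with a theory of arbitrary rank. Suppose that the latter has an even state space
and a basis in which its correlators and the entries of its inverse metric are
non-negative. Its classes, evaluated on basis vectors, are then F-nef. If all
$a_d\geq0$, it follows that the correlators of the tensor product are
non-negative.

In rank one, the sum over trees is generated by a differential equation:

\begin{proposition}\label{prop:HJ}
Put $A(x):=\sum_{d\geq1}a_dx^d/d!$, and define $B$ and $C$ in the same way from
$(b_d)$ and $(c_d)$. Let $G(s,x)$ be the formal solution of:
$$
\frac{\partial G}{\partial s}=A(x)+B\left(\frac{\partial G}{\partial x}\right),
\qquad G(0,x)=0 .
$$
Then $C(s)=\frac{\partial G}{\partial s}(s,0)$.
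\end{proposition}

\begin{proof}
The equation determines the coefficients of the powers of $s$ recursively.
Consider the series:
$$
G:=\sum_{N\geq1}\frac{s^N}{N!}\sum_{T\in\cA(\{1,\ldots,N\})}\
\prod_{v\ \mathrm{low}}A^{(\deg v)}(x)\prod_{v\ \mathrm{high}}b_{\deg v}.
$$
The operator $\partial/\partial x$ chooses a low vertex and raises its degree.
Lemma \ref{lem:trees} thus says that $G$ solves the equation, the term $A(x)$
coming from the one-point tree. Setting $x=0$, we conclude by theorem
\ref{th:intro3}.
\end{proof}

\section{Observations on the kappa ring}

\subsection{A positive basis}

Let $R_n\subset H^*(\Mb_{0,n})$ be the kappa ring. For a partition $\lambda$ of
$n-2$, let $K_\lambda$ be the coefficient of the monomial
$\prod_{\lambda_i\geq2}a_{\lambda_i}$ in $\alpha_n$, the $a_d$ ($d\geq2$) being
indeterminates. By \S\ref{ss:rank one} it belongs to $R_n$; it has degree $1$ on
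the strata of type $\lambda$ and $0$ on the others. For instance:
$$
K_{(j+1,1,\ldots,1)}=\kappa_j,\qquad
K_{(2,2,1,\ldots,1)}=\tfrac12(\kappa_1^2-5\kappa_2).
$$

\begin{theorem}\label{th:ring}\text{}
\begin{enumerate}
\item The class $K_\lambda$ is the sum of the $[S^+(T)]$ over the alternating
trees $T$ of low type $\lambda$.
\item The $K_\lambda$ form a basis of $R_n$, a $\IZ$-basis of the integral
classes in $R_n$, and they generate the cone of F-nef classes in $R_n$.
\item One has $K_\lambda K_\mu=\sum_\nu N_{\lambda,\mu}^\nu K_\nu$, where
$N_{\lambda,\mu}^\nu$ is the number of sequences $(T_1,\ldots,T_{l(\nu)})$ with
$T_i\in\cA(\{1,\ldots,\nu_i+1\})$ whose low types have union $\lambda$ and whose
high types have union $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is formula (\ref{eq:alpha}); it shows that $K_\lambda$ is
integral. The degree of a class $\gamma\in R_n$ on a stratum depends only on the
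type $\lambda$ of the stratum; call it $\gamma_\lambda$. Then
$\gamma=\sum_\lambda\gamma_\lambda K_\lambda$, and this is the only way to write
$\gamma$ in terms of the $K_\lambda$, which proves the second assertion. For the
third, the product of the classes of two theories has degree $\prod_ic_{\nu_i}$
on a stratum of type $\nu$. We expand it by theorem \ref{th:intro3} and take the
coefficient of $\prod a_{\lambda_i}\prod b_{\mu_i}$.
\end{proof}

\subsection{Curves of compact type}

Let $M^c_{g,n}$ be the moduli space of stable curves of compact type.
Pandharipande \cite{Pa} proved that for $n\geq1$ and $2g-2+n>0$, the assignment
$\kappa_j\mapsto\kappa_j$ is an isomorphism from $R_{2g+n}$ onto the subring of
the rational Chow ring of $M^c_{g,n}$ generated by the kappa classes. He also
gave a basis of this ring, and Setayesh \cite{Se} obtained an explicit product
rule for it. By theorem \ref{th:ring}, this ring has a basis $(K_\lambda)$,
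indexed by the partitions of $2g-2+n$, whose structure constants are the
non-negative integers $N_{\lambda,\mu}^\nu$.

\section{Numerical tables}

Theorem \ref{th:intro3} gives the following first correlators, in agreement with
\cite{KM}:
\begin{align*}
c_2&=a_2+b_2,\\
c_3&=a_3+5a_2b_2+b_3,\\
c_4&=a_4+(8a_2^2+9a_3)b_2+a_2(8b_2^2+9b_3)+b_4,\\
c_5&=a_5+(35a_2a_3+14a_4)b_2+61a_2^2b_2^2+33a_2^2b_3+33a_3b_2^2+19a_3b_3\\
&\quad+a_2(35b_2b_3+14b_4)+b_5 .
\end{align*}
The coefficients add up to $2,7,36,246$. We deduce the multiplication tables of
the first kappa rings, omitting the unit $K_{(1,\ldots,1)}$ and the class of a
point $K_{(n-2)}$.

\begin{itemize}
\item $n=5$: $K_{2,1}^2=5K_3$.

\item $n=6$:
$$
\begin{array}{|c||c|c|c|}
\hline
\cup&K_{2,1,1}&K_{3,1}&K_{2,2}\\
\hline\hline
K_{2,1,1}&5K_{3,1}+2K_{2,2}&9K_4&8K_4\\
\hline
K_{3,1}&9K_4&0&0\\
\hline
K_{2,2}&8K_4&0&0\\
\hline
\end{array}
$$

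\item $n=7$ (the products of $K_{4,1}$ and $K_{3,2}$ with each other and with
themselves vanish):
$$
\begin{array}{|c||c|c|c|}
\hline
\cup&K_{2,1,1,1}&K_{3,1,1}&K_{2,2,1}\\
\hline\hline
K_{2,1,1,1}&5K_{3,1,1}+2K_{2,2,1}&9K_{4,1}+K_{3,2}&8K_{4,1}+5K_{3,2}\\
\hline
K_{3,1,1}&9K_{4,1}+K_{3,2}&19K_5&33K_5\\
\hline
K_{2,2,1}&8K_{4,1}+5K_{3,2}&33K_5&61K_5\\
\hline
K_{4,1}&14K_5&0&0\\
\hline
K_{3,2}&35K_5&0&0\\
\hline
\end{array}
$$
\end{itemize}
As a check, these tables give the known Weil--Petersson numbers
$\int\kappa_1^{n-3}=5,61,1379$ for $n=5,6,7$ (see \cite{KMZ}).

\end{document}
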